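\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The first bifurcation of H\'enon-like families]{The frequency of attractors and of hyperbolicity at the first bifurcation of H\'enon-like families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a^*$ be the first bifurcation parameter of a strongly dissipative H\'enon-like family. Takahasi proved that, for a set of parameters of full density at $a^*$, almost every orbit escapes to infinity. We show that the remaining parameters in $[a^*-\eps,a^*]$ have measure at most $\eps^{2-\eta}$, where $\eta\to0$ with the Jacobian, and that the exponent $2$ is optimal. Outside a set of this size, the non-escaping points have Hausdorff dimension less than two. For the H\'enon family we also prove that uniform hyperbolicity has positive lower density at $a^*$, which answers a question of Takahasi.
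\end{abstract}
\maketitle

\section{Introduction}

When a horseshoe is destroyed by a tangency, sinks and strange attractors appear at parameters arbitrarily close to the bifurcation. The program of Palis asks how often they appear. A property is called \emph{prevalent} at a bifurcation parameter if the parameters with that property have positive lower Lebesgue density there. For tangencies outside the limit set, the answers depend on the dimension of the horseshoe \cite{PT,PY,MPY}. Much less is known when the tangency lies inside the limit set.

The basic example of the latter situation is a \emph{H\'enon-like family} of plane diffeomorphisms
\begin{equation}\label{form}
f_a(x,y)=(1-ax^2,0)+b\,\Phi(a,b,x,y),\qquad 0<b\ll1 .
\end{equation}
Here $a$ is near $2$, and $\Phi$ is $C^4$ in $(a,x,y)$, with bounds on $[-2,2]^2$ that are uniform in $b$. Let $K_a$ be the set of points with bounded orbit, and $K_a^+$ the set of points with bounded forward orbit. There is a parameter $a^*$ such that $K_a$ is a hyperbolic horseshoe for $a>a^*$ and contains an orbit of tangency for $a=a^*$ \cite{BS,CLR}.

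Takahasi \cite{T1} proved that $K_a^+$ has zero area for all $a\in[a^*-\eps,a^*]$ outside a set of measure $o(\eps)$. He later bounded the Lyapunov exponents away from zero for the same parameters \cite{T2}. We determine the order of the exceptional set, and replace zero area by a bound on the dimension.

\begin{theorema}
Let $\eta>0$. If $b$ is sufficiently small, there exist $d_*<2$ and a set $\Delta$ of $a$-values such that:

{\rm(a)} ${\rm Leb}([a^*-\eps,a^*]\setminus\Delta)\le\eps^{2-\eta}$ for all sufficiently small $\eps>0$;

{\rm(b)} if $a\in\Delta$, then $\dim_HK_a^+\le d_*$;

{\rm(c)} if $a\in\Delta$ and $U,U'$ are open subsets of the plane meeting $K_a$, then $f_a^nU\cap U'\ne\emptyset$ for all large $n$.
\end{theorema}

As in \cite{T1}, no assumption is made on the Jacobian. Item (c) follows from (b) by the topological argument used for transitivity in \cite{T1,T2}. We have stated what that argument gives, and do not claim a dense orbit in $K_a$. The exponent $2$ cannot be raised, even for the weaker conclusion of zero area.

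\begin{theoremb}
Let $\eta>0$. If $b$ is sufficiently small, then for all sufficiently small $\eps>0$ there is an interval in $[a^*-\eps,a^*]$ of length at least $\eps^{2+\eta}$ on which $f_a$ has a sink.
\end{theoremb}

It is asked in \cite{T1} whether uniform hyperbolicity is prevalent at $a^*$, and in \cite{T2} it is suspected that most of these maps are not hyperbolic. The only earlier prevalence result for an internal tangency that we know of is due to Rios \cite{R}, and its hypotheses exclude \eqref{form}. We answer the question for the H\'enon family, in both orientations.

\begin{theoremc}
Let $f_a(x,y)=(1-ax^2+by,\pm bx)$. There is $c>0$ such that, for all sufficiently small $b$ and then all sufficiently small $\eps$, the interval $[a^*-\eps,a^*]$ contains an interval of length $cb^3\eps$ on which $K_a$ is uniformly hyperbolic.
\end{theoremc}

Two questions are left open. Theorems A and B identify the exponent only in the limit $b\to0$, and we do not determine it for a fixed $b$. We also do not know whether non-hyperbolicity is prevalent.

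The proof of Theorem A is a parameter exclusion in the tradition of \cite{BC,MV}. To reach the exponent $2$, critical orbits must be allowed to return almost as closely as they do in periodic windows. We therefore do not use bound periods or exponential growth. Instead we require, scale by scale, that the derivative between two visits to the critical region of size $r$ be at least $r^{-1-\kappa}$. This is a two-dimensional form of the backward contraction used in \cite{BRSS,GaS}.

Several other ideas are borrowed. Critical points are defined by the derivative cocycle alone, in the spirit of \cite{PR,CP}. The induction on scales is a variant of the avalanche principle \cite{GoS}. Covering the bad parameters, and labelling critical points by a coarse record of their past, come from \cite{Ts,T1}. Close returns come from \cite{BV}, and the use of porosity at many scales from \cite{KR}. The sinks of Theorem B are of the kind found in \cite{GS}. The comparison of clusters with gaps in Theorem C is akin to the lateral thickness of \cite{M}.

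Section 2 fixes the geometry. Section 3 defines critical times and estimates derivatives. Section 4 bounds the measure of the excluded parameters, and Section 5 completes the proof of Theorem A. Theorems B and C are proved in Sections 6 and 7. Two local computations are deferred to an appendix.

\section{Preliminaries}

\subsection{Constants and notation}
We may assume that $\eta$ is small. Put $\kappa=\eta/10$ and $\theta=\kappa^4$. Small numbers $\delta,\rho_0,b,\eps$ are then chosen in this order, and $f=f_a$ with $a\in[a^*-\eps,a^*]$. The constants denoted by $C,c$, or implied by $O(\cdot)$ and $\approx$, may depend on $\kappa$ but not on $\delta,\rho_0,b,\eps$. In exponents, $O(\theta)$ means an absolute multiple of $\theta$.

For $|x|\le1.1$ and $|y|\le 2$ we have $\|Df\|\le5$ and $C_1\le|\det Df|\le\beta$, where $\beta=Cb\ge b$. The number $C_1>0$ depends on the family, and is used only to choose $\eps$ and in Section 5.1.

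Along an orbit $z_t=(x_t,y_t)$ we write $A_t=Df(z_t)$ and $J(s,t)=|\det(A_{t-1}\cdots A_s)|$. Let $e_1,e_2$ be the standard basis, and $x(v)=dx(v)$. For vectors $u,w$ and a covector $\ell$,
\begin{equation}\label{id}
\ell(w)\,u=\ell(u)\,w+(w\wedge u)\,\ell^\perp ,\qquad|\ell^\perp|=|\ell| .
\end{equation}
Suppose that $e_{t+1}=A_te_t$, $\ell_t=\ell_{t+1}A_t$ and $\ell_t(e_t)=0$ for some nonzero vectors $e_t$ and covectors $\ell_t$. Comparing areas gives
\begin{equation}\label{ker}
|e_t|/|e_s|=J(s,t)\,|\ell_t|/|\ell_s|\qquad(s\le t).
\end{equation}

\subsection{The first bifurcation}
Let $P,Q$ be the saddles near $(1/2,0)$ and $(-1,0)$. Put $P_*=Q$ if $f$ preserves orientation and $P_*=P$ otherwise. Let $W^u=W^u(P_*)$ and $V=\{|x|\le2,\ |y|\le\sqrt b\}$. We use the following description, valid for $a$ near $a^*$; see \cite[\S2]{CLR}, \cite[\S2.1, Figure 1]{T1} and \cite[\S3.2]{T2}.

\smallskip
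(R1) The component $\Gamma^-$ of $W^s(Q)\cap V$ through $Q$ and the other component $\Gamma=\{x=\xi(y)\}$ of $V\cap f^{-1}\Gamma^-$ are nearly vertical. Points of $V$ outside the box $B$ between them escape to infinity.

(R2) There is a rectangle $R\subset B$, bounded by arcs of $\Gamma^-$ and $\Gamma$ and by two arcs of $W^u$, such that $K\subset R$ and $fR\cap B\subset R$.

(R3) Let $h(z)=x(fz)-\xi(y(fz))$. At $a=a^*$, the function $h$ takes positive values on the unstable side of $R$ containing $P_*$. On the other unstable side $\gamma_0$ its maximum is $0$, attained at the point of tangency $\zeta$ near the origin.
\smallskip

Over $|x|\le2\delta$, the side $\gamma_0$ is a graph $y=\gamma_0(x)$ of $C^2$-norm $O(b)$. The backward images of this arc stay in $|x|\ge1/10$. They lie on a piece of $W^u$ contained in a graph $y=\varphi(x)$ with $\|\varphi\|_{C^2}=O(b)$. The signs of $x$ along them are $+,-,-,\dots$ if $P_*=Q$, and $-,+,+,\dots$ if $P_*=P$. We call this sequence the \emph{extremal past}.

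Let $h_0(a)$ be the maximum of $h$ on $\gamma_0$. Then $h_0(a^*)=0$. Also $h_0'(a)$ is close to $1/3$, which is the speed of the fixed point $-1$ of $1-ax^2$ at $a=2$.

On $|x|\le2\delta$ we use the coordinates $(x,H)$, where $H=\pm(y-\gamma_0(x))$ and the sign makes $H\ge0$ on $R$. In these coordinates $\partial_x^2h$ is close to $-4$. So $\mathcal S=\{\partial_xh=0\}$ is a nearly vertical curve, on which $h$ attains its maximum for each $H$. Since $dh\ne0$, the function $h$ is strictly monotone along $\mathcal S$. By (R3) it increases with $H$. Thus
\begin{equation}\label{spine}
h>h_0(a)\quad\text{on }\mathcal S\cap\{H>0\}.
\end{equation}

Put $\Lambda=\bigcap_{n\ge0}f^{-n}R$. Note that $h\le0$ on $\Lambda$.

\begin{lemma}\label{red}
$K^+\subset W^s(P_*)\cup\bigcup_{n\ge0}f^{-n}\Lambda$.
\end{lemma}
\begin{proof}
A bounded forward orbit accumulates on $K$, so it eventually stays in $B$. If it then enters $R$, it stays there. Otherwise its limit set lies in the unstable sides of $R$. Being invariant, this limit set is $\{P_*\}$.
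\end{proof}

\subsection{Hyperbolic behavior}
Given times $i\le j$ and a vector $w_i$ at $z_i$ of slope at most $\sqrt b$, put
\begin{equation}\label{data}
w_t=Df^{t-i}w_i,\qquad \ell_t=dx\circ Df^{j-t}(z_t),\qquad D=\ell_t(w_t)=x(w_j).
\end{equation}

\begin{lemma}\label{out}
Suppose that the orbit lies in $R$ and $|x_t|>\delta$ for $i\le t<j$. Then $|w_t||\ell_t|\le2|D|$ and $|w_s|\le\delta^{-1}1.9^{s-t}|w_t|$ for $i\le s\le t\le j$. The factor $\delta^{-1}$ can be replaced by $3$ if $|x_t|\le\delta$, or if $s=i$ and $|x_{i-1}|\le\delta$.
\end{lemma}
\begin{proof}
The vectors $w_t$ and the covectors $\ell_t$ keep slope at most $\sqrt b$, which gives the first bound. Let $\psi(x)=\max(1-x^2,\delta^2)^{-1/2}$ and $g(x)=1-2x^2$. From $1-g^2=4x^2(1-x^2)$ we get $|g'|\,\psi\circ g\ge2\psi$ on $\delta\le|x|\le1$. So for small $b$ the quantity $|w_t|\psi(x_t)$ grows by a factor $1.9$ at each step. Finally, $1\le\psi\le1/\delta$, and $\psi(x_i)\ge1/(3\delta)$ if $|x_{i-1}|\le\delta$.
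\end{proof}

We fix the constant $C_0$ by $C_0^\theta=1+\sum_{n\ge0}(6\cdot1.9^{-n})^\theta$.

\section{Critical times}
In this section we define the critical region at each scale, and state the condition to be imposed on the parameter. We then derive its consequences and check it at large scales.

\subsection{Definitions}
For $l\ge0$ put
$$r_l=\delta^{(1+\theta)^l},\qquad m_l=\lceil\theta\log(1/r_l)\rceil,\qquad m_*=\lceil\theta\log(1/\eps)\rceil .$$
As $b$ is small, $\beta^{m_l-1}\le r_l^{100}$. From now on an \emph{orbit} is the forward orbit of a point of $\Lambda$, indexed from any integer.

For a time $k$, let $p_l(k)$ be the least $p\ge\min(m_l,m_*)$ such that $z_{k-p}$ belongs to the orbit and $J(k-p,k)\le r_l^{10}$. It is defined whenever the orbit contains $z_{k-m_l}$. When defined, it is at most $m_l$, with equality if $r_l\ge\eps$. The shorter windows are what allows an arbitrary Jacobian in Section 5.1.

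\begin{definition}
A vector $v$ at $z_k$ is \emph{$l$-regular} if $|Df^{-t}v|\le C_0|v|$ for $0\le t\le p_l(k)$. A covector $\ell$ at $z_{k+1}$ is \emph{$l$-regular} if $|\ell\circ Df^{-t}|\le C_0|\ell|$ for $0\le t\le m_l$.

The time $k$ is \emph{critical}, or $0$-critical, if $|x_k|\le\delta$. For $l\ge1$, it is \emph{$l$-critical} if $p_l(k)$ is defined and there are $l$-regular $v,\ell$ of unit norm with $|\ell(A_kv)|\le r_l$.
\end{definition}

Regular vectors and covectors have slope $O(b)$. It follows that an $(l+1)$-critical time is $l$-critical. The \emph{level} $\lev(k)$ is the largest $l$ such that $k$ is $l$-critical, and $\lev(k)=-1$ if $k$ is not critical. Our condition on the parameter is the following.

\smallskip\noindent
$(P_l)$ \emph{For every orbit and any two consecutive $l$-critical times $k<k'$,}
$$|x(Df^{k'-k-1}(z_{k+1})e_1)|\ge r_l^{-1-\kappa}.$$
Since $\|Df\|\le5$, it implies that any two $l$-critical times $k<k'$ satisfy
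\begin{equation}\label{sep}
k'-k-1\ge\tfrac12\log(1/r_l)>m_{l+1}.
\end{equation}

\subsection{Recovering expansion}
A \emph{segment} is an interval of times $[i,j]$ with the data \eqref{data} and an \emph{origin} $i_0\le i$, such that $|w_t|\le|w_i|$ for $i_0\le t\le i$. The origin is $i$ unless stated otherwise. The \emph{top level} is the highest level in $[i,j)$. The segment is \emph{admissible} if every critical $k\in[i,j)$ satisfies
$$k-p_{\lev(k)+1}(k)\ge i_0\qquad\text{and}\qquad k+1+m_{\lev(k)+1}\le j .$$
It is a \emph{block} if $w_i=e_1$, and both $i-1$ and $j$ are critical with levels at least the top level. By \eqref{sep}, a block is admissible if $(P_l)$ holds up to its top level.

\begin{prop}\label{seg}
Let $[i,j]$ be an admissible segment of top level $l$, and assume $(P_0),\dots,(P_l)$. Then $D\neq0$ and the following hold.

{\rm(a)} If $j$ is critical and $\lev(j)\ge l$, then $\sum_{t=i}^j|w_t/D|^\theta\le C_0^\theta$. If moreover $l\ge0$ and $k$ is the last time of level $l$ in $[i,j)$, then $|D|\ge r_l^{-\kappa/2}|w_k|$.

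{\rm(b)} If $w_i=e_1$, $i-1$ is critical and $\lev(i-1)\ge l$, then $\sum_{t=i}^j|\ell_t/D|^\theta\le C_0^\theta$. If moreover $j$ is critical, then
$$\tau:=D^{-1}\sum_{t=i}^{j-1}\ell_{t+1}(\partial_af(z_t))\ge1/4 .$$

{\rm(c)} For every $t\in[i,j]$, $\ \sum_{s=i}^t(|w_s||\ell_t|/|D|)^\theta\le Cr_{l+1}^{-\theta}$.
\end{prop}

\begin{proof}
We use induction on $j-i$. If $l=-1$, Lemma \ref{out} gives (c), and bounds the sums in (a) and (b) by $C_0^\theta-1$. In the second part of (b), the orbit starts near $(1,0)$ and then stays near $Q$ for a long time. The first terms of $\tau$ are thus close to $1/4,1/16,\dots$, and the others are exponentially small. Hence $|\tau-1/3|\le1/100$.

Let $l\ge0$, and let $k\in[i,j)$ be any time of level $l$. Split the segment into $S^-=[i,k]$, with the same vector and origin, and $S^+=[k+1,j]$, with the vector $e_1$. Write $\ell^-_t,D^-$ and $w_t^+,D^+$ for their data. Both are admissible by \eqref{sep}. Part (a) applies to $S^-$ and part (b) to $S^+$. Therefore $w_k$ and $\ell_{k+1}$ are $(l+1)$-regular, with $|w_k|\approx|D^-|$ and $|\ell_{k+1}|\approx|D^+|$. Since $k$ is not $(l+1)$-critical,
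\begin{equation}\label{prod}
|D|=|\ell_{k+1}(A_kw_k)|>r_{l+1}|w_k||\ell_{k+1}| .
\end{equation}
The vector $w_{k+1}-(D/D^+)e_1$ has norm $O(|w_k|)$ and is annihilated by $\ell_{k+1}$. The covector $\ell_k-(D/D^-)dx$ has norm $O(|\ell_{k+1}|)$ and annihilates $w_k$. So \eqref{ker} gives
\begin{equation}\label{split}
\begin{aligned}
|w_t-(D/D^+)w_t^+|&\le C\beta^{t-k-1}|w_k|&&(t>k),\\
|\ell_t-(D/D^-)\ell_t^-|&\le C\beta^{k-t}|\ell_{k+1}|&&(t\le k).
\end{aligned}
\end{equation}

(a) Take the last such $k$. Then $k$ and $j$ are consecutive $l$-critical times, and $(P_l)$ with \eqref{prod} gives $|D|\ge r_l^{-\kappa/2}|w_k|$. By \eqref{split} and (a) for $S^-$, the sum for $[i,j]$ exceeds the sum for $S^+$ by at most $Cr_l^{\kappa\theta/2}$. The segment $S^+$ satisfies the hypothesis of (a) and has a lower top level. Repeating, we reach top level $-1$ with a total error at most $C\sum_lr_l^{\kappa\theta/2}$. This is as small as we wish when $\delta$ is small.

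(b) Take the first such $k$. In the same way $|D|\ge r_l^{-\kappa/2}|\ell_{k+1}|$. Putting $\ell_t^-=0$ for $t>k$, we get $\sum_t|\ell_t/D-\ell_t^-/D^-|^\theta\le Cr_l^{\kappa\theta/2}$. Repeating with $S^-$, we reach the segment from $i$ to the first critical time, again with a small total error. This bounds the sum. It also shows that $\tau$ is close to its value on that segment.

(c) By \eqref{prod} and \eqref{split}, the sum exceeds the corresponding sum for the part $S^\pm$ containing $t$ by at most $Cr_{l+1}^{-\theta}$. After at most two splittings, at the times of level $l$ on either side of $t$, the time $t$ lies in a segment of lower top level. Finally $\sum_{l'\le l+1}r_{l'}^{-\theta}\le2r_{l+1}^{-\theta}$.
\end{proof}

As $|D|\le|w_t||\ell_t|$, part (c) gives
\begin{equation}\label{green}
\sum_{s=i}^t|w_s|^\theta\le Cr_{l+1}^{-\theta}|w_t|^\theta .
\end{equation}
In particular $|w_s|\ge c\,r_{l+1}|w_i|$ for all $s$. Inserting this in \eqref{green},
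\begin{equation}\label{time}
t-i+1\le C\bigl(r_{l+1}^{-2}|w_t|/|w_i|\bigr)^\theta .
\end{equation}

\subsection{Comparison of two critical points}
The next lemma says that a coarse knowledge of the past locates a critical point precisely. It is proved in Appendix A.1.

\begin{lemma}\label{win}
Let $(z_t)$ and $(z_t')$ be orbits of $f_a$ and $f_{a'}$. Suppose that $0$ is $l$-critical for both, with $l\ge1$ and the same $p=p_l(0)$. Put $r=r_l$, $\alpha=|a-a'|$ and $u_t=z_t'-z_t$. If $|u_{-p}|+\alpha\le r^{20\theta}$, then
$$|u_0|+|u_1|\le C(r+\alpha),\qquad|\ell(u_1)|\le C(r^2+\delta^2\alpha)$$
for every $l$-regular unit covector $\ell$ at $z_1$.
\end{lemma}

\subsection{Critical points near the first bifurcation}
The definition of $a^*$ forces critical values to lie close to $\Gamma$.

\begin{lemma}\label{mis}
Let $r=r_l\ge\eps$, let $0$ be an $l$-critical time, and put $d=-h(z_0)\ge0$. Then $d\le C(\eps+r^2)$. If $l\ge1$, let $v$ be the unit vector in the definition, and $\sigma$ its slope in the coordinates $(x,H)$. Then
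\begin{equation}\label{slope}
|dh(v)|\le C(r+bd),\qquad\sigma^2\le C(H(z_0)+r^8).
\end{equation}
\end{lemma}
\begin{proof}
The case $l=0$ is clear, and \eqref{slope} is proved in Appendix A.2. Put $\tilde H=H(z_0)+r^8$ and consider the parabola
$$H=\bigl(\tilde H^{1/2}+\tfrac12\sigma\tilde H^{-1/2}(x-x_0)\bigr)^2,\qquad|x|\le2\delta .$$
It has bounded curvature by \eqref{slope}, so the second derivative of $h$ along it is at most $-1$. At $x_0$ the value of $h$ is $-d+O(r^8)$, and its derivative is $O(r+bd)$. Hence $h\le-d+C(r^2+b^2d^2)$ on the parabola. The parabola meets $\mathcal S$ in $\{H\ge0\}$, where $h\ge h_0(a)\ge-\eps$ by \eqref{spine}. The claim follows.
\end{proof}

\begin{cor}\label{start}
$(P_l)$ holds whenever $r_l\ge\eps^{1-2\kappa}$. Moreover, let $[1,n]$ be a block, with $(P_l)$ valid up to its top level. If $0$ is $L$-critical and $r_L<\eps^{1-2\kappa}$, then $|D|\ge\eps^{-1+\kappa}$.
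\end{cor}
\begin{proof}
Let $[1,n]$ be a block to which Proposition \ref{seg} applies, and let $0$ be $l$-critical with $r_l\ge\eps$. The point $z_1$ is at distance at most $d$ from $\Gamma$. Until its distance from $W^s(Q)$ reaches a fixed small size, this distance grows by at most $4^{1+\kappa/8}$ per step, while $|w_t|$ grows by at least $4^{1-\kappa/8}$. So $|w_t|\ge cd^{-1+\kappa/4}$ for some $t<n$. Proposition \ref{seg}(a) and Lemma \ref{mis} give
$$|D|\ge c(\eps+r_l^2)^{-1+\kappa/4}.$$
The first claim follows by induction on $l$. For the second, use the largest $l\le L$ with $r_l\ge\eps$, for which $r_l^2\le\eps$.
\end{proof}

\section{Parameter exclusion}
Let $X_L$ be the set of $a\in[a^*-\eps,a^*]$ which satisfy $(P_l)$ for $l<L$ but not $(P_L)$. By Corollary \ref{start}, it is empty unless $r_L<\eps^{1-2\kappa}$.

\begin{prop}\label{excl}
$X_L$ has outer measure at most $\eps^{1-\kappa}r_L^{1-5\kappa}$.
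\end{prop}

Summing over $L$, we see that $(P_l)$ holds for every $l$ outside a set of measure $2\eps^{2-8\kappa}\le\eps^{2-\eta}$. Let $\Delta$ be the union, over all small $\eps$, of the remaining parameters. Then Theorem A(a) holds. The rest of this section proves the proposition. We write $r=r_L$.

\subsection{Decomposition of the excluded set}
For each $a\in X_L$ choose an orbit with consecutive $L$-critical times $0<n_*$ that violate $(P_L)$. Let $l_-$ and $l_+$ be the least levels with $r_{l_-}\le r^\kappa$ and $r_{l_+}\le r^{1-3\kappa}$. Then $l_-<l_+<L$.

Let $n_1$ be the first positive time of level at least $l_-$. While $\lev(n_i)<l_+$, let $n_{i+1}$ be the next time of level at least $\lev(n_i)$. The process stops at some $n_g\le n_*$. Put $l_0=l_--1$ and $l_i=\min(\lev(n_i),l_+)$. Each $[1,n_i]$ is a block of top level at most $l_{i-1}$. Let $D_i$ be the modulus of its number $D$.

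Corollary \ref{start}, Proposition \ref{seg}(a) and \eqref{time} give
\begin{equation}\label{Ds}
D_1\ge\eps^{-1+\kappa},\quad D_{i+1}\ge r^{-\kappa^2/2}D_i,\quad D_g\le C_0r^{-1-\kappa},\quad n_g\le r^{-4\theta}.
\end{equation}
In particular $g\le3\kappa^{-2}$. We divide $X_L$ into \emph{classes} by fixing:
\begin{itemize}
\item $p=p_L(0)$, and a square containing $z_{-p}$ in a grid of mesh $r^{21\theta}$;
\item $g$, and for each $i$ the numbers $n_i$, $l_i$, $p_{l_i}(n_i)$ and $\lfloor\log_2D_i\rfloor$.
\end{itemize}
The number of classes is at most $r^{-O(\theta/\kappa^2)}$.

\subsection{Separation of parameters}
\begin{lemma}\label{para}
Let $a,a'$ be in the same class. If $|a-a'|\le r_{l_{i-1}+1}r^{7\theta}/D_i$, then $|a-a'|\le Cr_{l_i}/D_i$.
\end{lemma}
\begin{proof}
Put $n=n_i$, $\rho=r_{l_{i-1}+1}$, $\alpha=|a-a'|$ and $\mu=\alpha+r^{2-\theta}$. We use the data of the block $[1,n]$ for $a$, and write $M_t=\max_{1\le s\le t}|w_s|$. By \eqref{Ds} we have $r^{2-\theta}\le\rho r^{7\theta}/D_i$. Together with Proposition \ref{seg}, this gives
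\begin{equation}\label{pb}
\sum_t|\ell_t|\le C|D|,\qquad M_t|\ell_t|\le C|D|/\rho,\qquad n\mu M_n/\rho\le Cr^{3\theta}.
\end{equation}
Let $u_t$ be the difference of the two orbits. The covector $\ell_1$ is $L$-regular, by Proposition \ref{seg}(b) and because $n-1\ge\frac\kappa2\log(1/r)>m_L$. So Lemma \ref{win} at time $0$ gives
$$|u_1|\le C(r+\alpha),\qquad|\ell_1(u_1)|\le|D|(Cr^2+\alpha/100).$$

We have $u_{t+1}=A_tu_t+(a'-a)\partial_af(z_t)+q_t$ with $|q_t|\le C(\alpha^2+|u_t|^2)$. We claim that
\begin{equation}\label{env}
|u_t|\le C_2(\mu M_t+2^{-t}r)\qquad(1\le t\le n)
\end{equation}
for a suitable constant $C_2$. Assume this before time $t$. By \eqref{pb},
\begin{equation}\label{err}
\sum_{s<t}|\ell_{s+1}||q_s|\le CC_2^2\,|D|\,(\alpha^2+r^2+n\mu^2M_n/\rho)\le r^{\theta/2}\mu|D| .
\end{equation}
Hence $|\ell_t(u_t)|\le C\mu|D|$. The recursion for $w_t\wedge u_t$ gives
$$|w_t\wedge u_t|\le\beta^{t-1}|u_1|+CM_t\bigl(\alpha+C_2^2r^2+C_2^2\mu^2M_t^2\bigr).$$
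Substitute both bounds in \eqref{id} and use \eqref{pb}. As $r$ is small, we obtain \eqref{env} at time $t$ with a constant independent of $C_2$. This proves the claim.

Now $x(u_n)=\ell_1(u_1)+\tau D(a'-a)+\sum_s\ell_{s+1}(q_s)$. Since $\tau\ge1/4$, \eqref{err} yields
$$|x(u_n)|\ge D_i(\alpha/5-r^{2-\theta}).$$
On the other hand, \eqref{env} shows that the orbits stay within $r^\kappa$ of each other up to time $n$. So Lemma \ref{win} applies at time $n$ and level $l_i$, and gives $|x(u_n)|\le C(r_{l_i}+\alpha)$. The lemma follows, because $D_i$ is large and $r^{2-\theta}\le r_{l_i}/D_i$.
\end{proof}

\subsection{Proof of Proposition \ref{excl}}
Fix a class. Each $D_i$ is constant on it up to a factor $2$. Put
$$\mu_i=r_{l_{i-1}+1}r^{8\theta}/D_i,\qquad\mu_i'=Cr_{l_i}/D_i .$$
By Lemma \ref{para}, the part of the class in an interval of length $\mu_i$ lies in an interval of length $\mu_i'$. Thus the class is covered by
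$$(1+\eps/\mu_1)\prod_{i=2}^g(1+\mu_{i-1}'/\mu_i)$$
intervals of length $\mu'_g$. By \eqref{Ds}, the first factor is at most $\eps^{1-\kappa}D_1r^{-\kappa-O(\theta)}$, and the $i$-th factor is at most $r^{-O(\theta)}D_i/D_{i-1}$. Also $\mu_g'\le Cr^{1-3\kappa}/D_g$. The $D_i$ cancel. Summing over classes, we get the bound $\eps^{1-\kappa}r^{1-4\kappa-O(\theta/\kappa^2)}$, which suffices since $\theta=\kappa^4$. \qed

\section{Dimension of the non-escaping set}
\noindent\textbf{Standing hypothesis for this section:} $(P_l)$ holds for every $l$.
\smallskip

By Lemma \ref{red} it suffices to bound $\dim_H\Lambda$. We first discard the points with very deep returns. For the other points we show that a definite proportion of scales either contain a hole, or confine the point to a thin strip.

\subsection{Close returns}
Index the orbit of $z\in\Lambda$ from $0$, and write $r(k)=r_{\lev(k)}$ for critical $k$. Call $z$ \emph{exceptional} if $r(k)<e^{-300k}$ for infinitely many $k$. Call it \emph{tame} if $r(k)\ge e^{-900k}$ for all critical $k$.

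\begin{lemma}\label{tame}
Every non-exceptional point has a tame iterate.
\end{lemma}
\begin{proof}
We may assume that there is a critical time. Choose a critical $i$ maximizing $\log(1/r(i))-600i$, and let $k>i$ be critical. If $\lev(k)\le\lev(i)$, then $\log(1/r(k))\le2(k-i)$ by \eqref{sep}. Otherwise, maximality and \eqref{sep} give
$$\log(1/r(k))\le\log(1/r(i))+600(k-i)\le602(k-i).$$
Discarding the past can only lower levels, so $z_{i+1}$ is tame.
\end{proof}

\begin{prop}\label{exc}
The exceptional points form a set of dimension at most $3/2$.
\end{prop}
\begin{proof}
We first show that an exceptional $z$ has infinitely many times $\nu$ with
\begin{equation}\label{close}
r(\nu)\le e^{-300\nu},\qquad|d(x\circ f^\nu)(z)|\ge e^{-25\nu}.
\end{equation}
Call a critical time a \emph{record} if its level exceeds all earlier levels. Infinitely many records satisfy the first inequality. Let $\nu_0$ be a record so late that subsequent records are more than $m_*+1$ apart. Given $\nu_n$, let $\nu_{n+1}$ be the first later record $k$ for which $p_{\lev(k)+1}(k)$ is undefined or exceeds $k-\nu_n-1$.

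Let $k>\nu_n$ be a record, with $k\le\nu_{n+1}$ if the latter exists. The segment $[\nu_n+1,k]$ with vector $e_1$ is admissible by \eqref{sep} and the choice of $\nu_{n+1}$. So $|D|\ge1/C_0$, and
\begin{equation}\label{grad}
|d(x\circ f^k)(z)|\ge C_0^{-1}5^{-\nu_n-1}J(0,\nu_n+1).
\end{equation}
If the sequence $(\nu_n)$ is finite, this proves \eqref{close}. Suppose it is infinite. By its definition and \eqref{sep},
$$r(\nu_{n+1})^{11}\le J(\nu_n+1,\nu_{n+1})\le\beta^{\nu_{n+1}-\nu_n-1},\qquad\log(1/r(\nu_n))\le2(\nu_{n+1}-\nu_n).$$
So the gaps $\nu_{n+1}-\nu_n$ grow geometrically with a large ratio, and $r(\nu_n)\le e^{-300\nu_n}$ for large $n$. Moreover, for large $n$,
$$-\log J(0,\nu_n+1)\le{\rm const}+n\log(1/C_1)+22\nu_{n+1}\le23\nu_{n+1}.$$
Now \eqref{grad} gives \eqref{close} for $\nu=\nu_{n+1}$.

Fix a large $\nu$, and let $l$ be the largest level with $r=r_l\ge e^{-300\nu}$. Divide the points satisfying \eqref{close} into at most $C\nu e^{80\nu}$ classes, by fixing $p_l(\nu)$ and a square of side $e^{-40\nu}$. By Lemma \ref{win}, $x\circ f^\nu$ varies by at most $Cr$ on a class. Its second derivatives are at most $C\nu25^\nu$, so its gradient varies on the square by much less than $e^{-25\nu}$. Hence each class is covered by $Ce^{25\nu}/r$ squares of side $r$. Since $r\le e^{-290\nu}$, the series $\sum_\nu\nu e^{105\nu}r^{-1}r^{3/2}$ converges.
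\end{proof}

\subsection{Linearization}
Fix a tame point $z$. Put $w_t=Df^t(z)e_1$, $M_t=\max_{s\le t}|w_s|$, $N(t,n)=\|Df^{n-t}(z_t)\|$ and
$$\Theta_j=\max_{n\le j}\sum_{t<n}N(t+1,n)M_t^2/M_n .$$
Call $j$ a \emph{peak} if $|w_j|=M_j$. At a peak, $w_j$ has slope $O(b)$. Segments starting at a peak are given the vector $w_j$ and the origin $0$. Tameness gives $m_{\lev(k)+1}\le k$ for critical $k$, so the first condition of admissibility always holds.

\begin{lemma}\label{ext}
Let $j$ be a peak, and suppose that $[j,j')$ contains no $l$-critical time. Then
$$j'-j\le C\bigl(r_l^{-2}M_{j'}/M_j\bigr)^\theta,\qquad\Theta_{j'}\le\Theta_j+C(j'-j)M_{j'}/r_l .$$
\end{lemma}
\begin{proof}
Let $j''$ be the first $l$-critical time not before $j'$. If there is none, let $j''$ be a very late time of level $\limsup_k\lev(k)$. By \eqref{sep}, the segment $[j,j'']$ is admissible, and its top level is less than $l$. The first bound is \eqref{time}.

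Proposition \ref{seg}(c) gives $M_t|\ell_t|\le C|D|/r_l$ for $j\le t\le j''$. Apply \eqref{id} at time $n$ to the image of a unit vector at $z_t$, where $j\le t\le n\le j'$. We get
$$N(t,n)\le\bigl(|\ell_t||w_n|+\beta^{n-t}|w_t||\ell_n|\bigr)/|D|\le CM_n/(r_lM_t).$$
For $t\le j$, the image at $z_j$ of a unit vector at $z_t$ has a component at most $\beta^{j-t}$ orthogonal to $w_j$. Therefore
$$N(t,n)\le N(t,j)M_n/M_j+\beta^{j-t}N(j,n).$$
Summing these two estimates gives the second bound.
\end{proof}

The same segments with $j=0$, together with \eqref{green} and tameness, give $|w_t|\ge c\delta e^{-1000t}$. Write $Df^te_2=c_tw_t+n_t$ with $n_t\perp w_t$, so that $|n_t|\le\beta^t/|w_t|$. Then $|c_1|\le Cb/|w_1|$ and $|c_{t+1}-c_t|\le5|n_t|/|w_{t+1}|$. As $b$ is small, it follows that $N(0,t)\le3M_t$.

For a nearby point $z'$,
$$Df^n(z')-Df^n(z)=\sum_{t<n}Df^{n-t-1}(z_{t+1})\bigl(Df(z_t')-A_t\bigr)Df^t(z').$$
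Induction on $n$ now gives a constant $c_0>0$ with the following property. If $s\Theta_j\le2c_0$ and $sM_j\le\sqrt{\rho_0}$, then
\begin{equation}\label{lin}
\|Df^n(z')-Df^n(z)\|\le M_n/(10C_0)\qquad(|z'-z|\le2s,\ n\le j).
\end{equation}

\subsection{Growth to a fixed size}
A \emph{state} of $z$ is a pair $(s,j)$, where $s$ is a power of $2$ and $j$ is a peak, such that $s\Theta_j\le c_0$ and $\rho:=sM_j\le\sqrt{\rho_0}$. Thus $\rho$ is the size of the $j$-th image of a square of side $s$. Put $\chi=\kappa/20$.

\begin{lemma}\label{step}
Let $(s,j)$ be a state with $\rho<\rho_0$. Put $q=\lceil\chi\log_2(1/\rho)\rceil$ and $s'=2^{-q}s$. Let $j'$ be the first time with $M_{j'}\ge4^qM_j$. Then at least one of the following holds.

{\rm(i)} $j'\le j+\rho^{-O(\theta)}$, and $(s',j')$ is a state.

{\rm(ii)} There is an $l'$-critical time $k$ with $j\le k\le j+\rho^{-O(\theta)}$ and
$$\rho^2\le r_{l'}\le sM_k\rho^{\chi/2},\quad sM_k\le\sqrt\rho,\quad s\Theta_k\le2c_0,\quad M_k\le C_0|x(w_k)| .$$
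\end{lemma}
\begin{proof}
Let $l$ be the largest level with $r_l\ge\rho^{1-3\chi}$, so $r_l\le\rho^{1-4\chi}$. Let $k$ be the first $l$-critical time not before $j$, or $\infty$ if there is none. If $k\ge j'$, Lemma \ref{ext} bounds $j'-j$ and gives $s'\Theta_{j'}\le c_0/2+\rho^{2\chi-O(\theta)}$. So (i) holds.

Suppose $k<j'$. Then $sM_k\le4\rho^{1-2\chi}$. Lemma \ref{ext} bounds $k-j$ and gives $s\Theta_k\le c_0+\rho^{\chi-O(\theta)}$. Proposition \ref{seg}(a) for $[j,k]$ gives $M_k\le C_0|x(w_k)|$, so $w_k$ is regular. Let $l'$ be the least level with $r_{l'}\le sM_k\rho^{\chi/2}$. Then $l'>l$ and
$$r_{l'}\ge sM_k\rho^{\chi/2+2\theta}\ge\rho^{1+\chi}.$$
If $k$ is $l'$-critical, then (ii) holds.

Otherwise let $k'$ be the next $l$-critical time, and suppose first that it is finite. The block $[k+1,k']$ is longer than $m_{l'}$ by \eqref{sep}. So its covector at $z_{k+1}$ is $l'$-regular, by Proposition \ref{seg}(b). Since $k$ is not $l'$-critical, $(P_l)$ gives
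$$|w_{k'}|\ge r_{l'}r_l^{-1-\kappa}|w_k|\ge\rho^{-14\chi}M_j/C_0\ge4^qM_j .$$
Thus $j'\le k'$. If $k'=\infty$, then $j'$ is finite by Lemma \ref{ext}.

Let $j_1\in(k,j']$ be the first time with $M_{j_1}>M_k$. It is a peak, and $M_{j_1}\le5M_k$. Apply Lemma \ref{ext} to $[j,j_1)$ with level $l'$, and to $[j_1,j')$ with level $l$. We get $j'-j\le\rho^{-O(\theta)}$ and
$$s'\Theta_{j'}\le c_0/2+\rho^{-O(\theta)}\bigl(s'M_k/r_{l'}+s'M_{j'}/r_l\bigr)\le c_0/2+\rho^{\chi/2-O(\theta)} .$$
So (i) holds.
\end{proof}

Start from the state $(s_0,0)$ with $s_0\in[\rho_0/2,\rho_0)$, and define a sequence of states as follows.
\begin{itemize}
\item If $\rho\ge\rho_0$, pass to $(s/2,j)$. This is a \emph{large step}, of length $1$.
\item Otherwise, if (i) holds, pass to $(s',j')$. This is a \emph{growth step}, of length $q$.
\item Otherwise pass to $(s',j)$. This is a \emph{thin step}, of length $q$.
\end{itemize}
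Large and thin steps increase $\log_2(1/\rho)$ by their length. Growth steps decrease it by at least their length. Since $\log_2(1/\rho)$ stays positive, we obtain:
\begin{equation}\label{half}
\begin{gathered}
\text{when the total length $N$ is large, either the large steps}\\
\text{or the thin steps have total length at least $N/5$.}
\end{gathered}
\end{equation}

\subsection{Holes and thin strips}
Let $\mathcal Q$ be the dyadic square of side $s$ containing $z$.

\begin{lemma}\label{hole}
There is an integer $q_0$, independent of $a$, $\eps$ and $z$, such that at a large step $\mathcal Q$ contains a dyadic square of side $2^{-q_0}s$ disjoint from $\Lambda$.
\end{lemma}
\begin{proof}
Fix $n$ with $2^{-n}\ll\rho_0$. For small $b$, the set $V\cap f^{-n}\mathcal S$ consists of $2^n$ curves close to the vertical lines $x=\cos((2i+1)\pi/2^{n+1})$. At $a=a^*$ we have $\mathcal S\cap\Lambda=\{\zeta\}$ by \eqref{spine}. So all but one of these curves miss $\Lambda$. Keep those, and add finitely many vertical lines outside $B$. The set $\Lambda$ is upper semicontinuous in $a$. Hence there is $c_1>0$, depending on the family, such that these curves are at distance at least $c_1$ from $\Lambda$ for all $a$ near $a^*$. We can arrange that they are $\rho_0/100$-dense in $|x|\le1.1$.

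At a large step $j\ge1$. By \eqref{lin}, $f^j$ maps the middle half of the horizontal midline of $\mathcal Q$ to a path in $V$ of horizontal extent at least $\rho_0/6$. So some point $z'$ of this middle half is mapped to one of the curves. By \eqref{lin} again, $f^j$ is $4M_j$-Lipschitz on $\mathcal Q$, and $M_j\le1/s$. Thus the open ball of radius $c_1s/4$ about $z'$ misses $\Lambda$.
\end{proof}

Label each step by its type and length. Add $j'-j$ to the label of a growth step, and add $k-j$, $l'$ and $p_{l'}(k)$ to the label of a thin step. Growth and thin steps of length $q$ have at most $2^{O(\theta/\chi)q}\le2^{q/200}$ labels, and $q$ is large when $\rho_0$ is small. So the sum of $2^{-{\rm length}/100}$ over all labels is at most $1$. It follows that there are at most $2^{N/100}$ sequences of labels of total length $N$.

\begin{lemma}\label{thin}
The tame points of $\mathcal Q$ which have the same labels as $z$, up to and including a thin step of length $q$, meet at most $2^{7q/4}$ dyadic squares of side $2^{-q}s$.
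\end{lemma}
\begin{proof}
These points share $k$, $l'$ and $p_{l'}(k)$. By \eqref{lin}, their orbits stay within $8\sqrt\rho\le r_{l'}^{20\theta}$ of the orbit of $z$ up to time $k$. By Lemma \ref{win}, $x\circ f^k$ varies among them by at most $Cr_{l'}\le CsM_k\rho^{\chi/2}$. On $\mathcal Q$ this function has horizontal derivative at least $M_k/(2C_0)$ in modulus, and gradient at most $4M_k$. So the points lie in a strip of width $Cs\rho^{\chi/2}$ about a Lipschitz graph over the $y$-axis. Such a strip meets at most $C2^{3q/2}$ of the squares.
\end{proof}

\subsection{Proof of Theorem A}
We count the dyadic squares of side $2^{-N}s_0$ which contain a tame point whose sequence of states reaches total length $N$, in each of the two cases of \eqref{half}.

Suppose that the thin steps have total length at least $N/5$. By Lemma \ref{thin} and the count of labels, there are at most $Cs_0^{-2}2^{2N-N/20+N/100}$ such squares.

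Suppose that there are at least $N/5$ large steps. Then at least $N/(5q_0)$ of them occur at generations in one residue class modulo $q_0$. Descend through this class, $q_0$ generations at a time, choosing uniformly among the subsquares that meet $\Lambda$. By Lemma \ref{hole}, there are at most $4^{q_0}-1$ choices at each large step. The probabilities of the possible descents sum to at most one. So the number of squares is at most a constant times $4^N(1-4^{-q_0})^{N/(5q_0)}$.

Both counts are at most a constant times $2^{d_*N}$, for some $d_*\in[3/2,2)$ independent of $a$. Every tame point lies in such squares for infinitely many $N$. So the tame points have dimension at most $d_*$. Lemmas \ref{red} and \ref{tame} and Proposition \ref{exc} now give (b).

For (c) we repeat the argument of \cite{T1,T2}. Let $U$ be a small disc meeting $K$. By (b) it contains an escaping point. Being connected, it has an iterate that meets $\Gamma^-\cup\Gamma$, so $U$ meets $W^s(Q)$. The rectangles $f^nR$ contain $K$, their areas tend to $0$, and their stable sides shrink to $Q\in\overline{W^u}$. So $U$ also meets $W^u$. The saddles $P$ and $Q$ are homoclinically related, and the inclination lemma gives (c). \qed

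\section{Sinks}
We prove Theorem B. Let $n=\lceil(1+2\kappa)\log_4(1/\eps)\rceil$ and $T=n+m_*+2$. Prescribe the signs of $x_1,\dots,x_{T-1}$ as follows: one sign $+$, then $n$ signs $-$, and then $m_*$ signs such that $x_{T-1},x_{T-2},\dots$ follow the extremal past. For $b=0$, the orbit with these signs and $|x_T|\le\delta$ stays in $|x|\ge1/10$ before time $T$. It is uniformly expanding by Lemma \ref{out}.

For $a$ near $a^*$ and $|x|\le\delta$, the implicit function theorem therefore gives points $z_0,\dots,z_T=z_0$ with these signs such that
$$x_0=x,\qquad fz_0=z_1+G(a,x)e_1,\qquad fz_t=z_{t+1}\quad(1\le t<T).$$
They depend on $(a,x)$ with $C^2$ bounds uniform in $T$. The point $z_1$ is within $C4^{-(1-\kappa)n}=o(\eps)$ of $\Gamma$, and $z_0$ is within $(Cb)^{m_*}=o(\eps)$ of $\gamma_0$. Hence $\max_xG(a^*,x)=o(\eps)$. Also $\partial_x^2G$ is close to $-4$ and $\partial_aG$ is close to $1/3$.

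So $\max_xG$ vanishes at some $a_0=a^*+o(\eps)$. For $a$ slightly larger than $a_0$, the function $G(a,\cdot)$ has two zeros. At these zeros $\partial_xG$ has opposite signs and size $\approx\sqrt{a-a_0}$. Each zero is a periodic orbit.

At a zero, put $M=Df^T(z_0)$, $w=Df^{T-1}(z_1)e_1$, $D=x(w)$ and $u=\partial_xz_0$. Differentiating the equations gives $(M-I)u=(\partial_xG)\,w$. We have $u\wedge e_2=1$ and $w\wedge Me_2=O(\beta^{T})$. Therefore
$$1-\operatorname{tr}M+\det M=(M-I)u\wedge(M-I)e_2=-\partial_xG\cdot(D+O(\beta^T)).$$
The number $D$ has constant sign, and $1\le|D|\le4^{(1+\kappa)T}\le\eps^{-1-4\kappa}$. If $0<a-a_0<c\eps^{2+8\kappa}$, the right-hand side thus lies in $(0,1)$ at one of the two zeros. As $\det M$ is small, that orbit is a sink. There are no sinks for $a>a^*$, so this interval lies in $[a^*-\eps,a^*]$. Its length exceeds $\eps^{2+\eta}$. \qed

\section{Prevalence of uniform hyperbolicity}
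We prove Theorem C. Fix a small $\eta$, and let $l$ be the least level with $r=r_l\le\eps^{2/3}$. By Corollary \ref{start}, $(P_0),\dots,(P_l)$ hold for all $a\in[a^*-\eps,a^*]$. We look for parameters with no $l$-critical time in $K$.

Orbits of the H\'enon map satisfy $x_{t+1}=1-ax_t^2+b_1x_{t-1}$, where $b_1=\pm b^2$. So the difference $u_t=x_t-x_t'$ of two orbits satisfies
\begin{equation}\label{diff}
u_{t+1}=-a(x_t+x_t')u_t+b_1u_{t-1}.
\end{equation}
Moreover $\partial_yh=b$. Hence $H=y-\gamma_0(x)$ and $h(z)=h(x,\gamma_0(x))+bH$.

\subsection{Clusters of critical values}
Let $\lambda\approx b^2$ be the modulus of the stable eigenvalue of $P_*$. Let $z_0\in K$ with $|x_0|\le\delta$, and suppose that its past signs agree with the extremal past for exactly $k$ steps. We claim that
\begin{equation}\label{height}
H(z_0)\approx b\lambda^k .
\end{equation}
Compare $z_0$ with the point of $\gamma_0$ that has the same abscissa. Then $u_0=0$, $H(z_0)=b|u_{-1}|$ and $|u_{-k-1}|\approx1$. For $-k\le t\le-1$, the ratios $q_t=u_t/u_{t-1}$ satisfy
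$$q_t=b_1/\bigl(a(x_t+x_t')+q_{t+1}\bigr),\qquad q_0=0,\qquad|x_t+x_t'|\ge1/10 .$$
This recursion is a strong contraction, and $q_t=O(b^2)$. Both $x_t$ and $x_t'$ approach $x(P_*)$ geometrically with the distance from the ends of $[-k,-1]$. So $\prod|q_t|\approx\lambda^k$, which proves \eqref{height}. If the signs agree forever, then $H(z_0)=0$.

Suppose now that time $0$ is $l$-critical, and put $d=-h(z_0)$. By \eqref{slope}, the derivative of $h$ along $\gamma_0$ at $x_0$ is $O(r+bd+b\sqrt{H+r^8})$. Also $d=O(\eps)$ and $r^2=o(\eps)$. Therefore
\begin{equation}\label{cv}
h_0(a)+\tfrac12bH(z_0)-o(\eps)\le h(z_0)\le h_0(a)+bH(z_0).
\end{equation}

Let $Y=c_2b^2\lambda(a^*)^k$, where $c_2$ is a small constant and $k$ is least with $Y\le\eps/4$. Then $Y\ge cb^2\eps$, and $\lambda(a)^k\approx\lambda(a^*)^k$. Assume $-h_0(a)\le Y$. If the past of $z_0$ agreed with the extremal past for at most $k$ steps, then \eqref{height} and \eqref{cv} would give $h(z_0)>0$. This is impossible. So $bH(z_0)\le Cb^2Y$, and
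\begin{equation}\label{cluster}
d=-h_0(a)+O(b^2Y).
\end{equation}

\subsection{Gaps}
Let $\varsigma$ be the sign opposite to the first sign of the extremal past. Suppose that $|x_T|\le b/10$ and that $x_{T-1}$ has sign $\varsigma$. Then $H(z_T)\ge b$. The maximum of $h$ on $\gamma_0$ is attained at $x=O(b^2)$, so $h(z_T)>0$ and the orbit escapes.

For $|y|\le2b$ and $|x|\le b/10$, consider the point $z_1$ of height $y$ whose orbit has signs $+,-,\dots,-,\varsigma$ at times $1,\dots,T-1$, and has $x_T=x$. Let $d_T(a,y,x)$ be its horizontal distance from $\Gamma$. This orbit stays in $|x|\ge1/3$ before time $T$.

Compare it, by \eqref{diff}, with the orbit of the point of $\Gamma$ of height $y$. Then $d_T$ is $|u_T|$ divided by the product of the ratios $|u_{t+1}/u_t|$. These ratios are bounded above and below. Their dependence on $x$ decays geometrically in $T-t$, and their dependence on $y$ is $O(b)$ and decays geometrically in $t$. So we have the usual distortion estimates $d_{T+1}\approx d_T\approx|\partial x_T/\partial x_1|^{-1}$ and
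$$|\partial_x\log d_T|\approx1,\qquad|\partial_y\log d_T|\le Cb,\qquad|\partial_a\log d_T|\le CT .$$

Choose $T=O(\log(1/\eps))$ with $d_T(a^*,0,0)\in[cY,Y/2]$. Varying $x$ changes $d_T$ by a relative amount $\approx b$. Varying $y$ and $a$ changes it only by a relative amount $O(b^2)$. Hence there is an interval $I\subset(0,Y]$ of length at least $cbY$ with the following property. For all $a\in[a^*-\eps,a^*]$, every point with $|y|\le2b$ on the left of $\Gamma$, whose horizontal distance from $\Gamma$ lies in $I$, escapes.

\subsection{Proof of Theorem C}
The parameters for which $-h_0(a)$ lies in the middle third of $I$ form an interval in $[a^*-\eps,a^*]$ of length at least $cb^3\eps$. For these parameters, \eqref{cluster} shows that an $l$-critical point of $K$ would escape. So all levels in $K$ are less than $l$.

Since levels are bounded, the proof of Lemma \ref{tame} produces a tame iterate within a bounded time. Thus every point of $K$ lies on the forward orbit of a tame point of $K$. Along such an orbit, the segments used in Lemma \ref{ext} and \eqref{green} give
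$$S_t:=\sum_{s\le t}|w_s|^\theta\le C_3|w_t|^\theta,\qquad C_3=Cr_l^{-\theta}.$$
Hence $S_{t-1}\le(1-1/C_3)S_t$. It follows that $\|Df^n\|$ grows exponentially, uniformly on $K$.

As $|\det Df|<1$, the ratio of the singular values of $Df^n$ decays exponentially, uniformly on $K$. For a continuous invertible cocycle over a compact set, this is equivalent to the existence of a dominated splitting \cite{BG}. The dominating bundle is uniformly expanded, and the other is uniformly contracted because $|\det Df|<1$. So $K$ is uniformly hyperbolic. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1. Proof of Lemma \ref{win}}
Let $v,\ell$ and $v',\ell'$ be the unit vectors and covectors in the definition, with positive first components. Write $v_t,v_t'$ for the vectors along the orbits, $A_t'=Df_{a'}(z_t')$ and $X=x(u_0)$. Let $\bar A_t$ be the average of $Df_a$ over the line segment from $z_t$ to $z_t'$. Then
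$$u_{t+1}=\bar A_tu_t+(a'-a)F_t,\qquad F_t=(-x_t'^2,0)+O(b).$$

For $-p\le t\le0$ we have $|u_t|\le r^{17\theta}$. For $-p\le t<0$ there are numbers $j_t\le\beta$ bounding $|\det A_t|$ and $|\det\bar A_t|$, such that any $p-1$ of them have product at most $r^9$. Indeed, if $p=m_l$ we take $j_t=\beta$. Otherwise $r<\eps$, so $|u_t|$ is much smaller than $C_1$, and we take $j_t=\min(\beta,2|\det A_t|)$.

Define $\bar v_{-p}=v_{-p}$ and $\bar v_{t+1}=\bar A_t\bar v_t$. Then $|\bar v_t-v_t|\le r^{10\theta}$, and $\bar v_0$ has slope $O(b)$. From
$$\bar v_{t+1}\wedge u_{t+1}=\det\bar A_t\cdot\bar v_t\wedge u_t+(a'-a)\,\bar v_{t+1}\wedge F_t$$
we get $|\bar v_t\wedge u_t|\le C(j_{-p}\cdots j_{t-1}+\alpha)$. At $t=0$ we get the better bound
\begin{equation}\label{a1}
|\bar v_0\wedge u_0|\le C(r^9+b\alpha).
\end{equation}
The covector $n_t=dx\circ\bar A_{-1}\cdots\bar A_t$ satisfies $|n_t|\le5^{|t|}$, $n_t(\bar v_t)\approx1$ and $|n_t(u_t)|\le|X|+C5^{|t|}\alpha$. So \eqref{id} gives
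$$|u_t|\le C5^{|t|}\bigl(|X|+\alpha+j_{-p}\cdots j_{t-1}\bigr).$$

Next,
$$v_{t+1}\wedge v'_{t+1}=\det A_t\cdot v_t\wedge v_t'+v_{t+1}\wedge(A_t'-A_t)v_t' .$$
The last term is $O(|u_t|+\alpha)$. For $t=-1$ it has an extra factor $b$, because $v_0$ has slope $O(b)$ and the second row of $Df$ carries a factor $b$. Summing, and arguing in the same way for $\bar v$,
\begin{equation}\label{a2}
|v\wedge v'|+|v\wedge\bar v_0|\le Cb(|X|+\alpha)+r^8 .
\end{equation}
The dual recursion for covectors over the $m_l$ future steps, with $|u_t|\le C5^t(|u_1|+\alpha)$, gives
\begin{equation}\label{a3}
|\ell\wedge\ell'|\le Cb(|u_1|+\alpha)+r^8 .
\end{equation}
This last estimate holds for any two $l$-regular unit covectors, and needs no closeness assumption.

By \eqref{a1}, $|u_0|\le2|X|+C(b\alpha+r^8)$. So \eqref{a2} and \eqref{a3} give
$$\ell'(A_0'v')-\ell(A_0v)=-2aX+O(b|X|+\alpha+r^8).$$
The left-hand side is at most $2r$ in modulus. Thus $|X|\le C(r+\alpha)$, which proves the first claim.

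By \eqref{a1} and \eqref{a2}, $u_0$ is a multiple of $v$ of size $O(r+\alpha)$, plus an error $O(r^2+\alpha^2+b\alpha)$. We have $|\ell(A_0v)|\le r$, $F_0=O(\delta^2)$ and $\alpha\le\eps$. Hence $|\ell(u_1)|\le C(r^2+\delta^2\alpha)$. By \eqref{a3}, any other regular unit covector at $z_1$ is within $2r^8$ of $\pm\ell$. \qed

\subsection*{A.2. Proof of \eqref{slope}}
Let $z_1'$ be the point of $\Gamma$ at the same height as $z_1$, so that $|z_1-z_1'|=d$. The conormal $\ell'=dx-\xi'dy$ of $\Gamma$ at $z_1'$ is regular, and $dh(z_0)=\ell'A_0$. So the first inequality follows from \eqref{a3}.

For the second, put $\tilde H=H(z_0)+r^8$. Since $\sigma=O(b)$, we may assume $\tilde H<b^2$. Here $p_l(0)=m_l$. The covectors $n_t=dx\circ Df^{|t|}(z_t)$ satisfy $1/(2C_0)\le|n_t|\le5^{|t|}$ for $-m_l\le t\le0$, because $n_t(v_t)=x(v)$.

Let $i_0$ be least with $\beta^{i_0}\le\tilde H^{1/2}$. Then $2\le i_0\le m_l/10+1$. The bounds on $|n_t|$ give some $i\in(i_0,2i_0+C]$, with $i\le m_l$, such that $|n_{-i}|\ge|n_{-i+1}|/10$. So $n_{-i}$ has slope $O(b)$.

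Let $\omega$ be the arc through $z_{-i}$ of a vertical translate of the graph of $\varphi$, parametrized by $|x-x_{-i}|\le\delta100^{-i}$. Put $\omega_t=f^{t+i}\omega$. At the centre of the arc,
$$|x(\omega_0')|\ge|n_{-i}|/2\ge c,\qquad|v_t\wedge\omega_t'|\le C\beta^{t+i}.$$
By \eqref{id} we get $|\omega_t'|\le C5^{|t|}|x(\omega_0')|$ there. The arc is so short that this bound and $|x(\omega_0')|\ge c$ persist along it. The recursion
$$\omega_{t+1}'\wedge\omega_{t+1}''=\det Df\cdot\omega_t'\wedge\omega_t''+\omega_{t+1}'\wedge D^2f(\omega_t',\omega_t')$$
then bounds the curvature of $\omega_0$ by $C\sum_{t\ge1}\beta^{t-1}125^t\le C$.

Since $\tilde H^{1/2}<\beta^{i_0/2}$, the curve $\omega_0$ contains a graph $H=g(x)$ over $|x-x_0|\le\tilde H^{1/2}$. It satisfies
$$g(x_0)=H(z_0),\qquad|g''|\le C,\qquad|g'(x_0)-\sigma|\le C\beta^i\le C\tilde H^{1/2}.$$
If this graph meets $\gamma_0$, then $\omega$ meets the graph of $\varphi$ and so lies in it. In that case $g\equiv0$. In either case $g\ge0$, and Taylor's formula gives $|g'(x_0)|\le C\tilde H^{1/2}$. \qed

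\end{document}
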